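\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Weiss oscillations beyond the second order in the modulation strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Boltzmann equation for a two-dimensional electron gas in a
one-dimensional periodic potential without expanding in the ratio
$\epsilon=B_c/B$ of the grating force to the Lorentz force. The solution
applies above the field $B_c$ at which channeled orbits appear. It allows for
any smooth grating profile, and for impurity scattering ranging from isotropic
to purely small-angle. The magnetoresistivity is obtained as an explicit
series, with a proven error bound that makes it asymptotically exact for a
large cyclotron radius. The Mirlin--W\"olfle result is its limit
$\epsilon\to0$. At finite $\epsilon$ a sinusoidal grating generates all
harmonics of the Weiss oscillations, with alternating signs and weights
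$J_k^2(k\epsilon)/k$, and the fundamental acquires a damping factor independent
of disorder.
\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

A weak periodic potential with a wave vector ${\bf q}\parallel{\bf e}_x$ makes
the resistivity $\rho_{xx}$ of a two-dimensional electron gas oscillate with
the magnetic field $B$, as was found by Weiss {\it et al.}~\cite{weiss}. The
effect was first interpreted in terms of Landau bands \cite{bands}. Beenakker
\cite{beenakker} traced it to the classical drift of cyclotron orbits and
calculated it for isotropic scattering. For the smooth disorder of real
heterostructures, Mirlin and W\"olfle \cite{MW} obtained
\begin{equation}
\frac{\delta\rho_{xx}}{\rho_0}=\frac{\eta^2}{4}Q^2S\,
\frac{\pi J_{i\mu_1}(Q)J_{-i\mu_1}(Q)}{\sinh\pi\mu_1}\ ,\qquad
\mu_1=\frac{1}{\omega_c\tau_s}
\left[1-\left(1+\frac{\tau_s}{\tau}Q^2\right)^{-1/2}\right].
\label{MWf}
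\end{equation}
Here $\rho_0$ is the Drude resistivity, $\eta$ the amplitude of the potential
in units of the Fermi energy $E_F$, $Q=qR_c$, and $S=\omega_c\tau$. The
cyclotron radius and frequency are $R_c$ and $\omega_c$, and $\tau$ and
$\tau_s$ are the transport and total scattering times. Note that $QS=ql$,
where $l$ is the mean free path. Equation (\ref{MWf}) has remained the
reference formula for the line shape, see e.g.\ Ref.~\cite{graphene}.

It has two limitations. It joins two approximate calculations, and comes with
no estimate of its error. More importantly, it is of second order in $\eta$,
whereas the actual expansion parameter is
\begin{equation}
\epsilon=\eta Q/2\equiv B_c/B\ ,
\label{eps}
\end{equation}
with $B_c$ the field below which channeled orbits exist \cite{beton}. This
parameter need not be small. With the value $\eta=0.065$ fitted in
Ref.~\cite{MW} to the original experiment, it reaches $0.74$ at the seventh
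maximum.

Several works have gone beyond the expansion in $\eta$. St\v{r}eda and
MacDonald \cite{streda} used a semiclassical picture of magnetic breakdown.
Menne and Gerhardts \cite{menne} established the exact structure of the
resistivity tensor and solved the Boltzmann equation numerically. The work
closest to ours is that of Mirlin, Tsitsishvili, and W\"olfle \cite{MTW}. They
wrote the drift acquired near a turning point of the orbit as an integral valid
for finite $\epsilon$. From it they obtained the {\it nonoscillatory}
resistivity, in the regime where scattering makes successive turning points
independent. The more recent Kubo treatment \cite{raichev} of the classical
oscillations is of order $\eta^2$ and assumes isotropic scattering. To our
knowledge, no counterpart of Eq.~(\ref{MWf}) for the damped oscillations at
finite $\epsilon$ has been given.

We derive such a formula below, for a general collision integral and with a
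controlled error. The result is Eq.~(\ref{main}) for an arbitrary grating, and
Eq.~(\ref{kapteyn}) for a sinusoidal one.

\section{Boltzmann equation formalism}
\label{s2}

We use the model of Refs.~\cite{beenakker,MW}: classical electrons at the
Fermi energy, with a collision integral independent of position. The potential
energy is $\eta E_FV(\xi)$, where $\xi=qx$. The profile $V$ is smooth and
$2\pi$-periodic, has zero mean, and is normalized by $\max|V'|=1$. The velocity
in units of $v_F$ is ${\bf p}=w(\cos\phi,\sin\phi)$, with $w=(1-\eta V)^{1/2}$.
In units of $\omega_c$, the Boltzmann operator is
\begin{equation}
{\cal L}={\cal A}+\Gamma\ ,\qquad
{\cal A}=Qw\cos\phi\,\partial_\xi+\Omega\,\partial_\phi\ ,\qquad
\Omega=1-Qw'\sin\phi\ .
\label{L}
\end{equation}
The collision term acts as $\Gamma e^{in\phi}=\gamma(|n|)e^{in\phi}$, where
$\gamma=\lambda/\omega_c$, $\lambda(0)=0$, and $\lambda(1)=1/\tau$.

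We assume that for $n\ge1$ the relaxation rates $\lambda(n)$ are the values of
a smooth function satisfying
\begin{equation}
0\le z\lambda'(z)\le2\lambda(z)\ ,\qquad
|z^j\lambda^{(j)}(z)|\le C_j\lambda(z)\qquad(z\ge1,\ j\ge2).
\label{class}
\end{equation}
For $0<z<1$ any continuation with $0\le\lambda(z)\le\lambda(1)$ may be used.
This class is closed under addition and contains all the models of
Ref.~\cite{MW}. These are isotropic scattering, $\lambda=1/\tau$; a random
magnetic field, $\lambda=(2z-1)/\tau$; angular diffusion, $\lambda=z^2/\tau$;
and the long-range random potential,
\begin{equation}
\lambda(z)=\frac{z^2}{\tau_*+\tau_sz^2}\ ,\qquad
\tau_*=\tau-\tau_s\simeq\tau\ .
\label{smooth}
\end{equation}
In the last case the constants $C_j$ do not depend on $\tau/\tau_s$.

Let $\langle\ldots\rangle$ be the average over $\xi$ and $\phi$, and
$(g,g')=\langle gg'\rangle$. The operator ${\cal A}$ is antisymmetric, and
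$\Gamma$ is symmetric and nonnegative. The conductivity is
$\sigma_{ij}=(2/\rho_0S)(p_i,{\cal L}^{-1}p_j)$, where ${\cal L}^{-1}$ stands,
as usual, for $({\cal L}+\delta)^{-1}$ with $\delta\to+0$. With $f=-V'$, direct
differentiation gives
\begin{equation}
{\cal L}{\bf p}=\hat\Lambda{\bf p}+\epsilon f{\bf e}_x\ ,\qquad
{\cal L}^\dagger{\bf p}=\hat\Lambda^T{\bf p}-\epsilon f{\bf e}_x\ ,\qquad
\hat\Lambda=\begin{pmatrix}1/S&-1\\1&1/S\end{pmatrix}.
\end{equation}
Since $(p_i,p_j)=\delta_{ij}/2$ and $(p_i,f)=0$, it follows that
$\rho_0S\hat\sigma=\hat N-2\epsilon^2K\,\hat N{\bf e}_x{\bf e}_x^T\hat N$, where
$\hat N=(\hat\Lambda^T)^{-1}$ and
\begin{equation}
K=(f,{\cal L}^{-1}f)\ .
\end{equation}
Inverting this matrix, we recover the known exact result
\cite{beenakker,menne,MW} that only $\rho_{xx}$ is changed by the grating:
\begin{equation}
\frac{\delta\rho_{xx}}{\rho_0}=\frac{\kappa}{1-\kappa/(1+S^2)}\ ,\qquad
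\kappa=2\epsilon^2SK=\frac12\eta^2ql\,QK\ .
\label{exact}
\end{equation}

To evaluate $K$ we use a stationary functional of the kind familiar in
transport theory \cite{ziman}, together with a bound on its error. Denoting
angular harmonics by $g^{(n)}(\xi)$, we define
\begin{equation}
\|g\|_\pm^2=\sum_{n\ne0}\gamma(|n|)^{\pm1}\langle|g^{(n)}|^2\rangle\ .
\end{equation}
The reflection ${\cal T}:\phi\to\pi-\phi$ leaves $f$ and $\Gamma$ unchanged and
reverses ${\cal A}$. Let $g$ be any smooth real function whose residual
$r=f-{\cal L}g$ has zero angular average at every $\xi$. Then
\begin{equation}
\left|K-(f,g)-({\cal T}g,r)\right|\le\|r\|_-^2\ .
\label{bound}
\end{equation}
To see this, put $r_\delta=r-\delta g$ and $G=({\cal L}+\delta)^{-1}r_\delta$.
Because $f=({\cal L}^\dagger+\delta){\cal T}g+{\cal T}r_\delta$, we have
\[
(f,({\cal L}+\delta)^{-1}f)=(f,g)+({\cal T}g,r_\delta)+({\cal T}r_\delta,G)\ .
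\]
Moreover $(G,(\Gamma+\delta)G)=(G,r_\delta)$. By the Schwarz inequality the
modulus of the last term is therefore at most
$(r_\delta,(\Gamma+\delta)^{-1}r_\delta)\le
[\|r\|_-+(\delta\langle g^2\rangle)^{1/2}]^2$, and Eq.~(\ref{bound}) follows as
$\delta\to0$.

\section{Large cyclotron radius: Construction of the solution}
\label{s3}

The damping will be described by the exponents
\begin{equation}
\mu_k=\frac{1}{\pi\omega_c}\int_0^\pi d\phi\,\lambda(|k|Q\sin\phi)\ .
\label{muk}
\end{equation}
In this and the next section we assume that $Q$ is sufficiently large and that
\begin{equation}
\epsilon\le\epsilon_0<1\ ,\qquad \mu_1\le Q^{1/2}\ .
\label{cond}
\end{equation}
The second condition excludes only fields at which the damping factor
$e^{-\pi\mu_1}$ is below $e^{-\pi\sqrt Q}$. We fix an arbitrarily small
$\beta\in(0,1/2)$ and set
\begin{equation}
\theta=Q^{-1/2+\beta}\ ,\qquad \mu=\gamma(Q)\ .
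\end{equation}
The constants implied by $O(\ldots)$ and $\lesssim$ depend only on
$\epsilon_0$, $\beta$, $V$, and the $C_j$. The symbol $Q^{-\infty}$ denotes a
quantity smaller than any power of $1/Q$. By Eq.~(\ref{class}), $\gamma(z)$ is
nondecreasing and $\gamma(z)/z^2$ is nonincreasing for $z\ge1$, so that
\begin{equation}
\frac{\mu}{Q^2}\le\frac1S\le\gamma(z)\le\mu\left(1+\frac{z^2}{Q^2}\right),
\qquad
\frac13\gamma(|k|Q)\le\mu_k\le\gamma(|k|Q)\le k^2\mu\ .
\label{gam}
\end{equation}

The guiding center coordinate $X=\xi-Qw\sin\phi$ satisfies ${\cal A}X=0$ and
$\partial X/\partial\xi=\Omega$. Write $W=Q(1-w)$, which equals
$\epsilon V+O(1/Q)$ together with all its derivatives. Then
$\Omega=1+W'\sin\phi\ge(1-\epsilon_0)/2$. Hence $(X,\phi)$ are global
coordinates, in which
\begin{equation}
{\cal A}=\Omega\,\partial_\phi|_X\ ,\qquad d\xi\,d\phi=dX\,d\phi/\Omega\ .
\label{coord}
\end{equation}
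This is where the absence of channeled orbits is used. We expand the source in
harmonics of $X$:
\begin{equation}
\frac f\Omega=\sum_{k\ne0}F_k(\phi)e^{ikX},\qquad
F_k=b_k(\phi)e^{ikQ\sin\phi},\qquad
b_k=\int_0^{2\pi}\frac{d\xi}{2\pi}\,f\,e^{-ik(\xi+W\sin\phi)} .
\label{Fk}
\end{equation}
The $b_k$ are Fourier coefficients of a uniformly smooth function of
$\xi+W\sin\phi$. They and their $\phi$-derivatives thus decay faster than any
power of $k$. All other factors below grow at most as powers of $k$. Every sum
over $k$ therefore converges, and we suppress the $k$-dependence of the
estimates.

\subsection{Turning points}

The phase of $F_k$ is stationary at the turning points $\phi=\pm\pi/2$. Choose
a fixed smooth partition $1=\vartheta_+(\phi)+\vartheta_-(\phi)$, with
$\vartheta_\pm=1$ near $\pm\pi/2$, and define
$c_k^\pm=\int_0^{2\pi}d\phi\,\vartheta_\pm F_k$.

To evaluate these amplitudes we introduce two distorted profiles $V^\pm$ by
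\begin{equation}
V^\pm\big(\xi\pm\epsilon V(\xi)\big)=V(\xi)\ ,\qquad
V^\pm(Y)=\sum_kV_k^\pm e^{ikY}\ .
\label{Vpm}
\end{equation}
Since $f\,d\xi=-dV$, Eq.~(\ref{Fk}) gives $b_k(\pm\pi/2)=-ikV_k^\pm+O(1/Q)$.
The stationary phase formula then yields, for $k>0$,
\begin{equation}
c_k^\pm=-i\left(\frac{2\pi k}{Q}\right)^{1/2}V_k^\pm\,
e^{\pm i(kQ-\pi/4)}+O(Q^{-3/2})\ ,\qquad c_{-k}^\pm=(c_k^\pm)^*\ .
\label{ck}
\end{equation}

Let $\chi$ be a smooth monotonic function of $Q^{1/2}\cos\phi$, equal to 0 when
this argument is below $-1$ and to 1 when it is above $1$. Then
$d\chi/d\phi=\Delta_--\Delta_+$, where $\Delta_\pm$ are peaks of unit area and
width $\sim Q^{-1/2}$ at $\pm\pi/2$. Define
\begin{equation}
h=\sum_kh_k(\phi)e^{ikX},\qquad
h_k=\sum_\pm\int_{\mp\pi/2}^\phi d\phi'\,
(\vartheta_\pm F_k-c_k^\pm\Delta_\pm)\ .
\label{h}
\end{equation}
Each integrand has zero mean, so $h$ is periodic. By Eq.~(\ref{coord}),
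\begin{equation}
f={\cal A}h+s\ ,\qquad s=\Omega\sum_{k,\pm}c_k^\pm\Delta_\pm e^{ikX}\ .
\label{s}
\end{equation}
The force has thus been replaced, exactly, by two kicks per revolution.

Outside the peaks, each integral in Eq.~(\ref{h}) can be taken along an arc
that avoids its stationary point. One integration by parts then bounds it by
$O(1/Q|\cos\phi|)$. Also $h_k'=O(1)$ everywhere, and
$\partial_\phi X=-Qw\cos\phi$ at fixed $\xi$. Therefore
\begin{equation}
|h|\lesssim\frac{1}{Q|\cos\phi|+Q^{1/2}}\ ,\qquad|\partial_\phi h|\lesssim1\ .
\label{hest}
\end{equation}
From here on, $\partial_\phi$ is taken at fixed $\xi$.

\subsection{Motion between the turning points}

At fixed $\xi$, the function $e^{ikX}$ oscillates in $\phi$ with the local
frequency $-kQp_x$. This suggests that collisions damp it at the rate
$\gamma(|kQp_x|)$. We build this rate into the trial function and justify it in
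Sec.~\ref{s4}.

Let $\bar p=(1-p_y^2)^{1/2}=(p_x^2+\eta V)^{1/2}$, with $\bar p=0$ if $|p_y|>1$.
Let $\zeta(\bar p)$ be a smooth monotonic function of $\bar p/\theta$, equal to
0 for $\bar p\le\theta$ and to 1 for $\bar p\ge2\theta$. We put
\begin{equation}
\Theta_k(p_y)=\int_{-\pi/2}^{\arcsin p_y}d\phi'\,\zeta(\cos\phi')\,
\gamma(|k|Q\cos\phi')\ ,\qquad
D_k=e^{-\Theta_k(1)}\equiv e^{-\pi\tilde\mu_k}\ ,
\end{equation}
and continue $\Theta_k$ by constants to $|p_y|>1$. By Eq.~(\ref{gam}),
$\tilde\mu_k=\mu_k[1+O(\theta)]$ uniformly in $k$. The trial function is
$g=h+u$, where
\begin{equation}
u=\sum_ka_ke^{ikX},\qquad
a_k=\chi\,\alpha_k^-e^{-\Theta_k(p_y)}+(1-\chi)\,\alpha_k^+e^{-\Theta_k(-p_y)},
\qquad
\alpha_k^\pm=\frac{c_k^\pm+D_kc_k^\mp}{1-D_k^2}\ .
\label{u}
\end{equation}

Since $\eta\lesssim1/Q\ll\theta^2$, the functions $\Theta_k(\pm p_y)$ are
constant across each peak $\Delta_\pm$. There $a_k$ depends on $\phi$ only, and
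it changes from $D_k\alpha_k^\mp$ to $\alpha_k^\pm=D_k\alpha_k^\mp+c_k^\pm$.
Using ${\cal A}p_y=p_x$, we obtain the exact relation
\begin{equation}
{\cal A}u=s-d\ ,\qquad d=\sum_km_k\,\zeta a_ke^{ikX}\ ,\qquad
m_k=\gamma(|k|Q\bar p)\,\frac{|p_x|}{\bar p}\ .
\label{Au}
\end{equation}
Equations (\ref{s}) and (\ref{Au}) and the antisymmetry of ${\cal A}$ give
\begin{equation}
r=f-{\cal L}g=d-\Gamma g\ ,\qquad (f,g)=(s,u)+(h,d)\ .
\label{r}
\end{equation}
The sizes of these functions are
\begin{equation}
|g|,\ |u|\lesssim a_*\equiv Q^{-1/2}(1+1/\mu)\ ,\qquad|d|\lesssim\mu a_*\ .
\label{size}
\end{equation}

\subsection{Resistivity}

We prove in Sec.~\ref{s4} that
\begin{equation}
K=(s,u)+O(E)\ ,\qquad E=\theta\mu a_*^2=\frac{\theta}{Q}(1+\mu)(1+1/\mu)\ .
\label{KE}
\end{equation}
In $(s,u)$ the factor $\Omega$ of Eq.~(\ref{s}) cancels against the measure
(\ref{coord}), so different $k$ decouple. On the peaks
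$c_k^\pm\Delta_\pm=da_k/d\phi$, and after combining $k$ with $-k$ the integrand
is a total derivative. Thus
\begin{align}
(s,u)&=\frac1{2\pi}\sum_{k\ge1}(1-D_k^2)
\left(|\alpha_k^+|^2+|\alpha_k^-|^2\right)\nonumber\\
&=\frac1{2\pi}\sum_{k\ge1}
\frac{(|c_k^+|^2+|c_k^-|^2)\cosh\pi\tilde\mu_k
+2\,{\rm Re}\,[c_k^+(c_k^-)^*]}{\sinh\pi\tilde\mu_k}\ .
\label{su}
\end{align}
The operator $x\,d/dx$ applied to $\coth x$ or to $1/\sinh x$ gives at most
$\coth x$ in modulus. Replacing $\tilde\mu_k$ by $\mu_k$ therefore costs
$O(E)$, and so does keeping only the first term of Eq.~(\ref{ck}). Further,
$1/\mu\le S$ implies $K\lesssim(1+S)Q^{\beta-1}$. The denominator in
Eq.~(\ref{exact}) is then $1+O(Q^{\beta-1})$ and can be dropped with the same
accuracy.

We arrive at the main result of the paper. Under the conditions (\ref{class})
and (\ref{cond}),
\begin{equation}
\frac{\delta\rho_{xx}}{\rho_0}=\eta^2ql\left\{\sum_{k=1}^\infty k\,
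\frac{\frac12(|V_k^+|^2+|V_k^-|^2)\cosh\pi\mu_k
+{\rm Im}\,[V_k^+(V_k^-)^*e^{2ikQ}]}{\sinh\pi\mu_k}+{\cal R}\right\},
\label{main}
\end{equation}
where, for every $\beta>0$,
\begin{equation}
|{\cal R}|\lesssim\frac{1+\mu_1}{Q^{1/2-\beta}}\,\coth\pi\mu_1\ .
\label{err}
\end{equation}
The nonoscillatory part of the sum is of order $\coth\pi\mu_1$, so the first
factor in Eq.~(\ref{err}) is the error relative to that part. The bound is
uniform in $\eta^2ql$, $\omega_c\tau$, and $\tau/\tau_s$.

\section{Large cyclotron radius: Accuracy of the solution}
\label{s4}

It remains to prove Eq.~(\ref{KE}). We split $g=g_0+g_1$, where
$g_0=h+(1-\zeta)u$ and $g_1=\zeta u$. The function $(1-\zeta)u$ is confined to
$|\cos\phi|\le3\theta$, and its $\phi$-derivative is $O(Qa_*)$. By
Eq.~(\ref{gam}),
$\|g_0\|_+^2\le\mu\langle g_0^2+Q^{-2}(\partial_\phi g_0)^2\rangle$. Together
with Eq.~(\ref{hest}) this gives
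\begin{equation}
|g_0|\lesssim a_*\ ,\qquad\langle|g_0|\rangle\lesssim\theta a_*\ ,\qquad
\|g_0\|_+^2\lesssim E\ .
\label{g0}
\end{equation}
The difference between the local damping and the true collision integral is
$y=d-\Gamma g_1$. We will show that
\begin{equation}
\langle|y|\rangle\lesssim\theta\mu a_*\ ,\qquad\|y\|_-^2\lesssim E\ ,\qquad
y^{(0)}(\xi)=O(Q^{-\infty}\mu a_*)\ .
\label{y}
\end{equation}

Fix $k$ and $\xi$, and put $z=kQw$. By a smooth dyadic partition of unity in
$|\cos\phi|$, split $\zeta a_k$ into $O(\ln Q)$ pieces $a(\phi)$. Each piece is
supported in $t/2\le|\cos\phi|\le2t$, where $t=1,\frac12,\frac14,\ldots$ and
$t\gtrsim\theta$. Apart from the factor $e^{ik\xi}$, it contributes to $y$ the
amount
\begin{equation}
y_t=m_k\psi-\Gamma\psi\ ,\qquad\psi=a(\phi)e^{-iz\sin\phi}\ .
\end{equation}
On its support $\bar p=|p_x|[1+O(1/Qt^2)]$ and
$\partial_\phi^j\bar p=O(t^{1-j})$. Hence, by Eq.~(\ref{class}),
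\begin{equation}
m_k=\gamma(|z\cos\phi|)\,[1+O(1/Qt^2)]\ ,\qquad
|\partial_\phi^jm_k|\lesssim\mu t^{-j}\ .
\label{mk}
\end{equation}
There we also have $\partial_\phi a_k=-\zeta m_ka_k$. Since both $\mu$ and $1/t$
are $O(Q^{1/2})$, it follows that $|\partial_\phi^ja|\lesssim a_*Q^{j/2}$.

The local frequency of $\psi$ lies in modulus between $M/2$ and $2M$, where
$M=|z|t\gtrsim Q^{1/2+\beta}$. Consider the $n$th Fourier coefficient of $\psi$
or of $m_k\psi/\mu$, with $|n|$ outside $[M/4,4M]$. The first derivative of the
phase $z\sin\phi+n\phi$ is then $\gtrsim M+|n|$ in modulus, and its higher
derivatives are at most $|z|\lesssim MQ^{1/2}$. Each integration by parts gains
a factor $Q^{1/2}/(M+|n|)\lesssim(M+|n|)^{-\beta}$. These coefficients are thus
$O(a_*(Q+|n|)^{-\infty})$. For $n=0$ this proves the last of Eqs.~(\ref{y}). By
Eq.~(\ref{gam}), such harmonics are negligible in the other two estimates as
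well.

We may therefore multiply $\gamma(|n|)$ by a smooth cutoff in $|n|/M$, equal to
1 on $[1/4,4]$ and to 0 outside $[1/8,8]$. Write the product, for real $n$, as
$\int_{-\infty}^\infty d\varphi\,T(\varphi)e^{in\varphi}$. Rescaling $n$ by $M$
and using Eq.~(\ref{class}), we find
$\int d\varphi\,|T|\,|\varphi|^j\lesssim\gamma(M)M^{-j}$. Up to the negligible
terms,
\begin{equation}
\Gamma\psi-\gamma(|z\cos\phi|)\psi=\int d\varphi\,T(\varphi)
\left[\psi(\phi+\varphi)-e^{-iz\varphi\cos\phi}\psi(\phi)\right].
\end{equation}
By Taylor's formula the bracket is $O(a_*(Q^{1/2}|\varphi|+Q\varphi^2))$. For
each $\varphi$ it vanishes outside a set of angles $\phi$ of measure $O(t)$. We
apply the triangle inequality under the integral and add the error
(\ref{mk}). Using $1/Qt^2\lesssim1/Q^{1/2}t$, we get
\begin{equation}
\int d\phi\,|y_t|\lesssim\frac{\gamma(M)a_*}{Q^{1/2}}\ ,\qquad
\int d\phi\,|y_t|^2\lesssim\frac{\gamma(M)^2a_*^2}{Qt}\ .
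\end{equation}
Since $\gamma(M)\lesssim\mu$, the first bound sums over $t$ to
$O(\mu a_*Q^{-1/2}\ln Q)$, which proves the first of Eqs.~(\ref{y}). All
non-negligible harmonics of $y_t$ have $\gamma(|n|)\ge\gamma(M)/16$, so the
second bound gives $\|y_t\|_-\lesssim(\mu a_*^2/Qt)^{1/2}$. Summing this
geometric series, we find $\|y\|_-^2\lesssim\mu a_*^2/Q\theta\le E$. This
completes the proof of Eqs.~(\ref{y}).

Now $r=y-\Gamma g_0$, so that
\begin{equation}
\|r\|_-\le\|y\|_-+\|g_0\|_+\lesssim E^{1/2}\ .
\end{equation}
Using $\Gamma g_1=d-y$, we also have
\begin{equation}
({\cal T}g,r)=({\cal T}g,y)-({\cal T}g_0,\Gamma g_0)-({\cal T}g_0,d)
+({\cal T}g_0,y)\ .
\end{equation}
Each term is $O(E)$ by Eqs.~(\ref{size}), (\ref{g0}), and (\ref{y}). The same
holds for the term $(h,d)$ in Eq.~(\ref{r}), because
$\langle|h|\rangle\lesssim Q^{-1}\ln Q\lesssim\theta a_*$.

Finally, Eq.~(\ref{bound}) requires the angular average $r^{(0)}=y^{(0)}$ to
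vanish exactly. Its mean over $\xi$ is zero, since
$\langle f\rangle=\langle{\cal L}g\rangle=0$. We can thus add to $g$ the
periodic function
\begin{equation}
g_2=\frac{2\cos\phi}{Qw}\int_0^\xi d\xi'\,r^{(0)}(\xi')\ ,
\label{g2}
\end{equation}
for which the angular average of ${\cal L}g_2$ equals $r^{(0)}$. Both $g_2$ and
${\cal L}g_2$ are $O(Q^{-\infty}\mu a_*)$ and contain only harmonics $|n|\le2$,
and $(f,g_2)=0$. All terms of Eq.~(\ref{bound}) therefore change by
$O(Q^{-\infty}E)$. This proves Eq.~(\ref{KE}), and with it Eqs.~(\ref{main})
and (\ref{err}).

\section{High magnetic fields}
\label{s5}

For the first few oscillations $Q$ is not large, but $\epsilon$ is small. We
now keep $Q\ge1$ bounded and let $\eta\to0$, $S\to\infty$, in any order. Define
\begin{equation}
\hat\mu_k=\sum_{n=-\infty}^\infty\gamma(|n|)J_n^2(kQ)\ ,
\end{equation}
a combination known from the theory of nonlinear magnetotransport \cite{VAG}.
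Since $1/S\le\gamma(n)\le n^2/S$, it lies between $[1-J_0^2(kQ)]/S$ and
$(kQ)^2/2S$. With $f_k$ the Fourier coefficients of $f(\xi)$, we take
\begin{equation}
u=\sum_{k\ne0}\frac{f_kJ_0(kQ)}{\hat\mu_k}\,e^{ikX}=O(S)\ ,\qquad
{\cal A}u=0\ .
\end{equation}
The function $f-\Gamma u$ is $O(1)$ with all its derivatives. At $\eta=0$ the
orbit averages of $e^{ik\xi}$ and $\Gamma e^{ikX}$ are $J_0(kQ)e^{ikX}$ and
$\hat\mu_ke^{ikX}$, so the orbit average of $f-\Gamma u$ vanishes. Integration
along the exact orbits then gives $f-\Gamma u={\cal A}h+O(\eta)$, with a smooth
periodic $h=O(1)$.

The trial function $u+h$, corrected according to Eq.~(\ref{g2}), has the
residual $r=O(\eta+1/S)$, and $\|r\|_-^2\le S\langle r^2\rangle$. Equation
(\ref{bound}) yields
\begin{equation}
K=\sum_{k\ne0}\frac{|f_k|^2J_0^2(kQ)}{\hat\mu_k}+O(\eta S+1)\ .
\label{high}
\end{equation}
The denominator in Eq.~(\ref{exact}) is now $1+O(\eta^2)$. For $V=\cos\xi$ the
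leading term is $\delta\rho_{xx}/\rho_0=\eta^2Q^2SJ_0^2(Q)/4\hat\mu_1$. It
contains the known high-field results for isotropic scattering
\cite{beenakker}, where $\hat\mu_1=(1-J_0^2)/S$, and for angular diffusion
\cite{MW}, where $\hat\mu_1=Q^2/2S$.

\section{Sinusoidal grating: Analysis of the results}
\label{s6}

The profiles (\ref{Vpm}) solve the equation of a simple wave,
$\partial_\epsilon V^\pm\pm V^\pm\partial_YV^\pm=0$. At its two turning points
the orbit thus sees the grating steepened in opposite directions. The wave
breaks at $\epsilon=1$, just when channeled orbits appear.

For $V=\cos\xi$ we use the fact that
$(1\mp\epsilon\sin\xi)e^{-ik(\xi\pm\epsilon\cos\xi)}$ is a total derivative.
Then
\[
-ikV_k^\pm=\int\frac{d\xi}{2\pi}\sin\xi\;e^{-ik(\xi\pm\epsilon\cos\xi)}
=\pm\frac1\epsilon\int\frac{d\xi}{2\pi}\,e^{-ik(\xi\pm\epsilon\cos\xi)}\ ,
\]
so that $V_k^\pm=(\mp i)^{k-1}J_k(k\epsilon)/k\epsilon$ for $k\ge1$. These are
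the coefficients of the Bessel--Fubini solution of nonlinear acoustics
\cite{fubini}. Within the error (\ref{err}), Eq.~(\ref{main}) becomes
\begin{equation}
\frac{\delta\rho_{xx}}{\rho_0}=\frac{\eta^2ql}{4}\sum_{k=1}^\infty kP_k\,
\frac{\cosh\pi\mu_k+(-1)^{k-1}\sin2kQ}{\sinh\pi\mu_k}\ ,\qquad
P_k=\left[\frac{2J_k(k\epsilon)}{k\epsilon}\right]^2 .
\label{kapteyn}
\end{equation}
Steepening preserves the mean and the mean square of the profile, so
$\sum_kP_k=1$. For the long-range potential (\ref{smooth}), the integral
(\ref{muk}) gives
\begin{equation}
\mu_k=\frac1{\omega_c\tau_s}
\left[1-\left(1+\frac{\tau_s}{\tau_*}k^2Q^2\right)^{-1/2}\right].
\label{muksm}
\end{equation}
For isotropic scattering $\mu_k\simeq1/S$, and for a random magnetic field
$\mu_k\simeq4kQ/\pi S$. In each case $e^{-\pi\mu_k}$ is the damping factor of
Ref.~\cite{MW} taken at the wave vector $kq$.

When $\epsilon\to0$, only $P_1=1$ survives. Since
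$\pi QJ_{i\mu_1}(Q)J_{-i\mu_1}(Q)=\cosh\pi\mu_1+\sin2Q+O(1/Q)$ at fixed
$\mu_1$, we recover Eq.~(\ref{MWf}), which is thereby justified in this limit
for every ratio $\tau/\tau_s\gg1$. Deviations from it are governed by
$\epsilon$ and not by $\eta^2ql$, in contrast to two-dimensional gratings
\cite{MTW2}.

At finite $\epsilon$ the following features appear. All of them refer to large
$Q$ at given $\epsilon$ and $\mu_k$, where Eq.~(\ref{kapteyn}) is
asymptotically exact.
\begin{itemize}
\item[i)] The fundamental oscillation is multiplied by
$P_1=1-\epsilon^2/4+\ldots$, which falls to $0.77$ as $\epsilon\to1$. This
damping does not depend on disorder. In a Dingle plot it adds a term
$-(B_c/2B)^2$ at leading order.

\item[ii)] Higher harmonics are generated. The amplitudes $A_k$ of $\sin2kQ$
obey
\begin{equation}
\frac{A_2}{A_1}=-\frac{J_2^2(2\epsilon)}{2J_1^2(\epsilon)}\,
\frac{\sinh\pi\mu_1}{\sinh\pi\mu_2}\ .
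\end{equation}
The first fraction is $\epsilon^2/2$ for small $\epsilon$ and tends to $0.32$
as $\epsilon\to1$. An anharmonic grating treated to second order has
$V_k^+=V_k^-$ in Eq.~(\ref{main}), and can only give $A_k\ge0$. A negative
$A_2$ thus distinguishes the nonlinear effect from an imperfect grating.

\item[iii)] The harmonics probe the angular dependence of the scattering. One
has $\mu_k\simeq k^2\mu_1$ for angular diffusion and $\mu_k\simeq k\mu_1$ for a
random magnetic field. For the long-range potential at $Q^2\gg\tau/\tau_s$, all
$\mu_k$ approach $1/\omega_c\tau_s$. The harmonics are then damped equally,
unlike those of the Shubnikov--de Haas oscillations.

\item[iv)] The minima are filled in. At $\sin2Q=-1$, for small $\epsilon$ and
$\mu_1$,
\begin{equation}
\frac{\delta\rho_{xx}}{\rho_0}\simeq\frac{\eta^2ql}{8}
\left(\pi\mu_1+\frac{\epsilon^2}{\pi\mu_2}\right).
\end{equation}
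Equation (\ref{MWf}) contains only the first term. At these fields it fails
already for $\epsilon\sim\pi\sqrt{\mu_1\mu_2}\ll1$.

\item[v)] For $\mu_1\gg1$ only the background remains, equal to
$\frac14\eta^2ql\,\Phi(\epsilon)$ with
\begin{equation}
\Phi=\sum_kkP_k=1+\frac{\epsilon^2}{4}+\frac{11\epsilon^4}{96}+\ldots
\end{equation}
This limit was obtained in Ref.~\cite{MTW} in terms of a function $F_{\rm nc}$,
the variance of the turning point integral. The Fourier coefficients of that
integral have modulus $(\pi k)^{1/2}|V_k^-|$, so
$F_{\rm nc}=\pi\Phi/2$ for $B>B_c$. The two results then coincide, which is an
independent check of Eq.~(\ref{kapteyn}).
\end{itemize}

Sections \ref{s3} and \ref{s5} can be combined in a single formula,
\begin{equation}
\frac{\delta\rho_{xx}}{\rho_0}=\frac{\eta^2ql}{4}\left\{
P_1\left[\tanh\frac{\pi\hat\mu_1}{2}
+\frac{\pi QJ_0^2(Q)}{\sinh\pi\hat\mu_1}\right]
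+\sum_{k=2}^\infty kP_k\,
\frac{\cosh\pi\mu_k+(-1)^{k-1}\sin2kQ}{\sinh\pi\mu_k}\right\}.
\label{uniform}
\end{equation}
Its error, divided by $\eta^2ql\coth\pi\hat\mu_1$, tends to zero as $\eta\to0$
and $ql\to\infty$, uniformly over all fields with $Q\ge1$,
$\epsilon\le\epsilon_0$, and $\mu_1$ below any fixed bound. It suffices to
check this along sequences on which $Q$ either stays bounded or tends to
infinity. In the first case $\epsilon$ and $\hat\mu_1$ tend to zero, the terms
$k\ge2$ are of relative order $\epsilon^2$, and Eq.~(\ref{uniform}) reduces to
the result (\ref{high}). In the second case
$\pi QJ_0^2(Q)=1+\sin2Q+O(1/Q)$. Also, $\hat\mu_1$ equals
$\langle e^{-iX}\Gamma e^{iX}\rangle$ at $\eta=0$, and the estimates of
Sec.~\ref{s4} with a constant amplitude give $\hat\mu_1=\mu_1[1+O(\theta)]$.
Equation (\ref{uniform}) then reduces to Eq.~(\ref{kapteyn}).

\section{Conclusions}
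\label{s7}

We have calculated the damped Weiss oscillations to all orders in $B_c/B$. The
result (\ref{main}) holds for any smooth grating and any collision integral of
the class (\ref{class}), with the error bound (\ref{err}). The grating enters
through two steepened copies of its profile, one for each turning point of the
orbit. Disorder enters through one damping exponent for each harmonic. For a
sinusoidal grating, the theory predicts a reduced fundamental, higher harmonics
of alternating sign, and a filling of the minima. None of these requires a
parameter beyond those already present in Eq.~(\ref{MWf}).

The result is asymptotic, and we have not evaluated the constant in
Eq.~(\ref{err}). A quantitative test is therefore best made on samples that
show many oscillations above $B_c$. Fields $B\le B_c$, where channeled orbits
contribute \cite{beton,MTW}, lie outside the present treatment, as do Landau
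quantization and thermal smearing.

\begin{thebibliography}{99}
\bibitem{weiss} D. Weiss, K. von Klitzing, K. Ploog, and G. Weimann,
Europhys. Lett. {\bf 8}, 179 (1989).
\bibitem{bands} R. R. Gerhardts, D. Weiss, and K. von Klitzing, Phys. Rev.
Lett. {\bf 62}, 1173 (1989); R. W. Winkler, J. P. Kotthaus, and K. Ploog,
{\it ibid.} {\bf 62}, 1177 (1989).
\bibitem{beenakker} C. W. J. Beenakker, Phys. Rev. Lett. {\bf 62}, 2020 (1989).
\bibitem{MW} A. D. Mirlin and P. W\"olfle, Phys. Rev. B {\bf 58}, 12986 (1998);
cond-mat/9802288.
\bibitem{graphene} M. Drienovsky {\it et al.}, Phys. Rev. Lett. {\bf 121},
026806 (2018), Supplemental Material; arXiv:1802.00016.
\bibitem{beton} P. H. Beton {\it et al.}, Phys. Rev. B {\bf 42}, 9229 (1990).
\bibitem{streda} P. St\v{r}eda and A. H. MacDonald, Phys. Rev. B {\bf 41},
11892 (1990).
\bibitem{menne} R. Menne and R. R. Gerhardts, Phys. Rev. B {\bf 57}, 1707
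(1998); cond-mat/9709072.
\bibitem{MTW} A. D. Mirlin, E. Tsitsishvili, and P. W\"olfle, Phys. Rev. B
{\bf 64}, 125319 (2001); cond-mat/0012417, Eqs.~(17)--(20).
\bibitem{raichev} O. E. Raichev, arXiv:2006.12351 (2020).
\bibitem{ziman} J. M. Ziman, {\it Electrons and Phonons} (Clarendon Press,
Oxford, 1960).
\bibitem{VAG} M. G. Vavilov, I. L. Aleiner, and L. I. Glazman, Phys. Rev. B
{\bf 76}, 115331 (2007).
\bibitem{fubini} E. Fubini-Ghiron, Alta Frequenza {\bf 4}, 530 (1935);
D. T. Blackstock, J. Acoust. Soc. Am. {\bf 39}, 1019 (1966).
\bibitem{MTW2} A. D. Mirlin, E. Tsitsishvili, and P. W\"olfle, Phys. Rev. B
{\bf 63}, 245310 (2001).
\end{thebibliography}

\end{document}
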